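\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}

\title{A short proof that strong fragmentation prevents gelation in the
discrete coagulation-fragmentation equations with diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breden proved by means of improved duality lemmas that, in dimensions one and
two, strong fragmentation creates superlinear moments and rules out gelation
in the discrete coagulation-fragmentation equations with diffusion. We give a
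simpler proof, which needs only classical properties of the heat equation with
constant coefficients. The idea is to estimate the mass of the clusters below
a given size, a quantity to which coagulation never adds. The proof is valid
in every dimension and does not require bounded initial concentrations.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study a population of clusters which diffuse in a smooth bounded domain
$\Omega\subset\R^N$, merge in pairs and break up. The concentration
$c_i(t,x)\geq0$ of the clusters of size $i\in\N^*=\{1,2,\dots\}$ obeys
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&\partial_t c_i-d_i\Delta c_i=Q_i(c)+F_i(c) &&\text{in }(0,\infty)\times\Omega,\\
&\nabla c_i\cdot\nu=0 &&\text{on }(0,\infty)\times\partial\Omega,\\
&c_i(0,\cdot)=c_i^{in} &&\text{in }\Omega,
\end{aligned}
\right.
\end{equation}
where $\nu$ is the outer normal, and coagulation and fragmentation are
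described by
\begin{align}
Q_i(c)&=Q_i^+(c)-Q_i^-(c)
 =\frac12\sum_{j=1}^{i-1}a_{i-j,j}c_{i-j}c_j-\sum_{j\geq1}a_{i,j}c_ic_j,
 \label{def:Q}\\
F_i(c)&=F_i^+(c)-F_i^-(c)=\sum_{j>i}B_j\beta_{j,i}c_j-B_ic_i.\label{def:F}
\end{align}
Here $a_{i,j}$ is the rate at which sizes $i$ and $j$ merge, $B_i$ is the rate
at which a cluster of size $i$ breaks, and $\beta_{i,j}$ is the mean number of
its fragments of size $j$. These coefficients are always nonnegative, with
\begin{equation}\label{hyp:model}
a_{i,j}=a_{j,i},\qquad B_1=0,\qquad
\sum_{j=1}^{i-1}j\beta_{i,j}=i\quad\text{for }i\geq2.
\end{equation}
For a finitely supported sequence $z$ and arbitrary weights $\varphi_i$,
rearranging the sums gives
\begin{align}
\sum_i\varphi_iQ_i(z)
 &=\frac12\sum_{i,j}a_{i,j}z_iz_j(\varphi_{i+j}-\varphi_i-\varphi_j),
 \label{eq:weakQ}\\
\sum_i\varphi_iF_i(z)
 &=-\sum_{i\geq2}B_iz_i\Big(\varphi_i-\sum_{j<i}\beta_{i,j}\varphi_j\Big).
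 \label{eq:weakF}
\end{align}
We write $\rho_l=\sum_i i^lc_i$ and $\rho_l^{in}=\sum_i i^lc_i^{in}$ for the
moments. The choice $\varphi_i=i$ suggests that the total mass
$\int_\Omega\rho_1$ is constant. In the infinite system, however, mass may
escape to infinite sizes in finite time. This loss is known as gelation.

We use the notion of solution of Lauren\c{c}ot and Mischler \cite{LM02}, as in
\cite{Bre}. Set $\Omega_T=(0,T)\times\Omega$ and let $(P_t)_{t\geq0}$ be the
Neumann heat semigroup on $L^1(\Omega)$.

\begin{definition}\label{def:weak}
A sequence $c=(c_i)_{i\in\N^*}$ of nonnegative functions is a global weak
solution of \eqref{eq:system} if
$\int_\Omega\rho_1(t)\leq\int_\Omega\rho_1^{in}$ for all $t\geq0$ and if, for
all $i\in\N^*$ and $T>0$, one has $c_i\in\C([0,T];L^1(\Omega))$,
$Q_i^-(c),F_i^+(c)\in L^1(\Omega_T)$ and
\begin{equation}\label{eq:mild}
c_i(t)=P_{d_it}c_i^{in}
 +\int_0^tP_{d_i(t-s)}\big(Q_i(c(s))+F_i(c(s))\big)\,ds,\qquad 0\leq t\leq T.
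\end{equation}
\end{definition}

Without diffusion, mass is conserved when $a_{i,j}\leq C(i+j)$ \cite{BC90}, and
faster coagulation can be compensated by strong fragmentation
\cite{Car92,Cos95,ELMP03}. With diffusion, Ca\~nizo, Desvillettes and Fellner
\cite{CDF10} excluded gelation for strictly sublinear rates, using an $L^2$
bound on $\rho_1$ obtained by duality. Their improved duality lemma
\cite{CDF14} led to $L^p$ bounds on all moments for pure sublinear coagulation
\cite{BDF17}. Recently Bouton \cite{Bou26} reached the linear rate
$a_{i,j}\leq C(i+j)$ for $N\leq2$ and smooth data. The case of superlinear
coagulation and strong fragmentation is due to Breden
\cite[Theorem~1.2]{Bre}, whose proof is the only one we know of. Our purpose
is to prove his theorem more simply, in the following more general form.

\begin{theorem}\label{th:main}
Let $\Omega$ be a smooth bounded domain of $\R^N$, with $N\geq1$ arbitrary.
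Besides \eqref{hyp:model}, suppose that
\begin{gather}
a_{i,j}\leq C_Q(i^\alpha j^\beta+i^\beta j^\alpha)\quad(i,j\geq1),\qquad
B_i\geq C_Fi^\gamma\quad(i\geq2),\label{hyp:rates}\\
K_i:=\sup_{j>i}\frac{B_j\beta_{j,i}}{j}<\infty\quad(i\geq1),\label{hyp:K}\\
d_i>0\quad(i\geq1),\qquad \lim_{i\to\infty}d_i=d_\infty\in(0,\infty),
\label{hyp:d}
\end{gather}
where $C_Q,C_F>0$, $\alpha,\beta\in[0,1]$, $\gamma\geq1$ and
$\gamma>\alpha+\beta$. Let the data $c_i^{in}\geq0$ satisfy
$\rho_1^{in}\in L^p(\Omega)$ for every $p<\infty$, and
$\rho_k^{in}\in L^1(\Omega)$ for some $k>1$.

Then \eqref{eq:system} has a global weak solution such that, for every $T>0$,
\begin{equation}\label{eq:moments}
\int_0^Tt^{m-1}\int_\Omega\rho_{k+m(\gamma-1)}(t,x)\,dx\,dt<\infty
\qquad\text{for all }m\in\N^*.
\end{equation}
In particular $\rho_{k+\gamma-1}\in L^1(\Omega_T)$. Moreover
$\rho_1\in L^p(\Omega_T)$ for every $p<\infty$, and there is no gelation:
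$\int_\Omega\rho_1(t)=\int_\Omega\rho_1^{in}$ for every $t\geq0$.
\end{theorem}

The following comments compare the statement and its proof with earlier work.
\begin{itemize}
\item The theorem of \cite{Bre} assumes in addition that $N\leq2$, that every
$c_i^{in}$ is bounded, and that $k>2-\gamma+\max(\alpha,\beta)$. None of this
is needed here. Its hypothesis $\sup_ja_{i,j}/j<\infty$ follows from
\eqref{hyp:rates}.

\item The main difficulty is to bound $\rho_1$ in every $L^p$. In \cite{Bre}
this takes three different arguments. An improved duality lemma, combined with
the continuity of the maximal regularity constant at $p=2$, gives
$\rho_1\in L^{2+\varepsilon}$. Parabolic smoothing then bounds each $c_i$ in
$L^\infty$, provided $N\leq2$. Finally, these $L^\infty$ bounds control the
quadratic flux of mass into the tail $\sum_{i\geq I}ic_i$, to which a second
duality lemma is applied. Both duality lemmas rest on solving a parabolic
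equation with a merely measurable coefficient.

\item We estimate the partial masses $\sum_{i\leq I}ic_i$ instead. For them the
quadratic flux has the good sign and can be discarded, and for the whole mass
it vanishes. The problem becomes linear, and one consequence of Duhamel's
formula (Lemma~\ref{lem:heat}) replaces the three arguments. The moment
estimates also become shorter: a pointwise inequality (Lemma~\ref{lem:point})
takes the place of the interpolations and nonlinear integral inequalities of
\cite{Bre}.

\item Lemma~\ref{lem:heat} and the induction on partial sums adapt the method
of Hollis, Martin and Pierre \cite{HMP87} and Morgan \cite{Mor89} for finite
reaction-diffusion systems with a triangular structure; see also
\cite{Pie10,MT20}. Absorbing a small variation of the diffusion rates is the
mechanism of \cite{CDF14}, and using \eqref{hyp:d} to make this variation
small for large sizes comes from \cite{BDF17,Bre}. Our observation is that the
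two devices together close the estimate for the infinite system. The treatment
of higher moments follows the strategy of \cite{Car92,Cos95,Bre}. In
particular, inequality \eqref{eq:frag} and the use of time weights are taken
from \cite{Bre}.
\end{itemize}

Section~\ref{sec:approx} constructs approximate solutions and reduces the
existence of a mass-conserving solution to two a priori bounds. The first,
on the mass, is proved in Section~\ref{sec:mass}. The second, on superlinear
moments, is proved in Section~\ref{sec:moments}, which completes the proof.
The hypotheses of Theorem~\ref{th:main} are in force throughout.

\section{Approximate solutions and passage to the limit}\label{sec:approx}

We first list the facts about the heat equation that we use. For $1<p<\infty$
and $T,d>0$, set
\begin{gather*}
D_p=\{w\in W^{2,p}(\Omega):\nabla w\cdot\nu=0\text{ on }\partial\Omega\},\\
\W_p=W^{1,p}(0,T;L^p(\Omega))\cap L^p(0,T;D_p),\qquad
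H_df(t)=\int_0^tP_{d(t-s)}f(s)\,ds.
\end{gather*}
\begin{itemize}
\item[(H1)] $(P_t)$ is a strongly continuous semigroup of contractions on
$L^p(\Omega)$, $1\leq p<\infty$, which preserves nonnegativity and integrals.
For $p>1$ its generator is $\Delta$ with domain $D_p$, and $P_t$ maps
$L^p(\Omega)$ into $D_p$ when $t>0$.
\item[(H2)] (Maximal regularity; see \cite[Chapter~IV]{LSU68} and
\cite{Lam87}.) For $1<p<\infty$, the operator $H_d$ is bounded from
$L^p(\Omega_T)$ to $\W_p$. Given $u_0\in D_p$ and $f\in L^p(\Omega_T)$, the
unique $u\in\W_p$ with $\partial_tu-d\Delta u=f$ and $u(0)=u_0$ is
$u(t)=P_{dt}u_0+H_df(t)$.
\end{itemize}

For a sequence $z$, let $|z|_1=\sum_ii|z_i|$. We identify $\R^n$ with the
sequences that vanish for $i>n$. Let $Q^n$ be the operator \eqref{def:Q} with
coefficients $a_{i,j}\mathbf 1_{i+j\leq n}$, so that \eqref{eq:weakQ} holds for
$Q^n$ with these coefficients. Since $a_{i,j}\leq2C_Qij$ and \eqref{hyp:K}
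holds, we have, whenever $|z|_1$ and $|w|_1$ are finite,
\begin{equation}\label{eq:lip}
\begin{aligned}
|Q_i^n(z)-Q_i^n(w)|&\leq3C_Q\,(|z|_1+|w|_1)\,|z-w|_1,\\
|F_i(z)-F_i(w)|&\leq(K_i+B_i)\,|z-w|_1.
\end{aligned}
\end{equation}
As is customary for reaction-diffusion systems (see \cite{Pie10}), we also damp
the quadratic term, and set
\[
R_i^n(z)=\frac{Q_i^n(z)}{1+|z|_1/n}+F_i(z).
\]
Note that $R^n$ maps $\R^n$ into $\R^n$. The approximate problem, with Neumann
boundary conditions, is
\begin{equation}\label{eq:approx}
\partial_tc_i^n-d_i\Delta c_i^n=R_i^n(c^n),\qquad
c_i^n(0)=P_{1/n}c_i^{in},\qquad 1\leq i\leq n,
\end{equation}
and $c_i^n=0$ for $i>n$.

Thanks to the damping, $R^n$ has bounded derivatives on $\R_+^n$, and there is
$L=L(n)$ such that $R_i^n(z)+Lz_i\geq0$ on $\R_+^n$. Hence the Picard iterates,
started from $0$, for the equations
\[
c_i^n(t)=e^{-Lt}P_{d_it}c_i^n(0)
 +\int_0^te^{-L(t-s)}P_{d_i(t-s)}\big(R_i^n(c^n)+Lc_i^n\big)(s)\,ds
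\]
are nonnegative and converge in $\C([0,T];L^p(\Omega))^n$ for all $T>0$ and
$1<p<\infty$. By (H2), applied to $e^{Lt}c_i^n$, the limit is a global
nonnegative solution of \eqref{eq:approx} whose components belong to every
$\W_p$. We denote its moments by $\rho_l^n=\sum_ii^lc_i^n$. Taking
$\varphi_i=i$ in \eqref{eq:weakQ}--\eqref{eq:weakF}, we get
\begin{equation}\label{eq:massn}
\sum_iiR_i^n(c^n)=0,\qquad\text{hence}\qquad
\int_\Omega\rho_1^n(t)=\sum_{i\leq n}i\int_\Omega c_i^{in}.
\end{equation}

\begin{proposition}\label{prop:limit}
Suppose that, for all $T>0$ and $p<\infty$,
\begin{equation}\label{eq:apriori}
\sup_n\|\rho_1^n\|_{L^p(\Omega_T)}<\infty\qquad\text{and}\qquad
M_T:=\sup_n\sup_{0\leq t\leq T}\int_\Omega\rho_k^n(t)<\infty.
\end{equation}
Then a subsequence of $(c^n)$ converges, componentwise and almost everywhere,
to a global weak solution $c$ of \eqref{eq:system}, and
$\int_\Omega\rho_1(t)=\int_\Omega\rho_1^{in}$ for every $t\geq0$.
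\end{proposition}

\begin{proof}
By (H2),
\begin{equation}\label{eq:mildn}
c_i^n(t)=P_{d_it}P_{1/n}c_i^{in}+H_{d_i}\big(R_i^n(c^n)\big)(t).
\end{equation}
The first term converges to $P_{d_it}c_i^{in}$ in $\C([0,T];L^1(\Omega))$. By
\eqref{eq:lip} with $w=0$ and \eqref{eq:apriori}, the sequence
$(R_i^n(c^n))_n$ is bounded in every $L^p(\Omega_T)$, $p<\infty$. The second
term is thus bounded in $\W_p\subset W^{1,p}(\Omega_T)$, which embeds compactly
in $\C(\overline{\Omega_T})$ for $p>N+1$. A diagonal extraction gives functions
$c_i\geq0$ such that $c_i^n\to c_i$ in $\C([0,T];L^1(\Omega))$ and almost
everywhere, for all $i$ and $T$. By Fatou's lemma, $c$ inherits the bounds
\eqref{eq:apriori}. In particular $Q_i^-(c)\leq2C_Q\rho_1^2$ and
$F_i^+(c)\leq K_i\rho_1$ are integrable on $\Omega_T$.

For all $I\in\N^*$ and $t\leq T$,
\[
\int_\Omega|c^n(t)-c(t)|_1
\leq\sum_{i\leq I}i\,\|c_i^n(t)-c_i(t)\|_{L^1(\Omega)}+2M_TI^{1-k}.
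\]
Letting $n\to\infty$ and then $I\to\infty$, we see that the left-hand side
tends to $0$ uniformly on $[0,T]$. Together with \eqref{eq:massn}, this proves
conservation of mass.

Along a further subsequence, $|c^n-c|_1\to0$ almost everywhere in $\Omega_T$.
At such a point the damping factor tends to $1$, and $Q_i^n(c)\to Q_i(c)$
because the series $Q_i^-(c)$ converges. By \eqref{eq:lip}, it follows that
$R_i^n(c^n)\to Q_i(c)+F_i(c)$ almost everywhere. As this sequence is bounded in
$L^2(\Omega_T)$, it also converges in $L^1(\Omega_T)$. We can therefore pass to
the limit in \eqref{eq:mildn} and obtain \eqref{eq:mild}.
\end{proof}

\section{Partial masses and $L^p$ estimates on the mass}\label{sec:mass}

Fix $T>0$ and $p\in(1,\infty)$, and abbreviate
$\|f\|_t=\|f\|_{L^p(\Omega_t)}$ for $0\leq t\leq T$. Let $\K_d$ be the norm of
$\Delta H_d$ as an operator on $L^p(\Omega_T)$, which is finite by (H2).
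Replacing $f$ by $0$ after time $t$ shows that
$\|\Delta H_df\|_t\leq\K_d\|f\|_t$ for all $t\leq T$.

\begin{lemma}\label{lem:heat}
Let $d>0$, $u,g\in\W_p$ and $h\in L^p(\Omega_T)$ satisfy
\[
u\geq0\qquad\text{and}\qquad\partial_tu-d\Delta u\leq\Delta g+h.
\]
Then, for all $t\leq T$,
\[
\|u\|_t\leq T^{1/p}\|u(0)\|_{L^p(\Omega)}+\K_d\|g\|_t+\int_0^t\|h\|_s\,ds.
\]
\end{lemma}

\begin{proof}
The semigroup preserves order and commutes with $\Delta$ on $D_p$. Duhamel's
formula therefore gives
\[
0\leq u(\tau)\leq P_{d\tau}u(0)+\Delta H_dg(\tau)+H_dh(\tau),
\qquad 0\leq \tau\leq t.
\]
We take norms in $L^p(\Omega_t)$. The first two terms are bounded by (H1) and
by the definition of $\K_d$. For the third, write
$H_dh(\tau)=\int_0^t\mathbf 1_{\sigma<\tau}P_{d\sigma}h(\tau-\sigma)\,d\sigma$.
Minkowski's inequality then yields
$\|H_dh\|_t\leq\int_0^t\|h\|_{t-\sigma}\,d\sigma$.
\end{proof}

We apply this lemma first to the partial masses, then to the whole mass.

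\begin{proposition}\label{prop:mass}
There is a constant $C$, independent of $n$, such that
\[
\|\rho_1^n\|_{L^p(\Omega_T)}\leq C\|\rho_1^{in}\|_{L^p(\Omega)}.
\]
\end{proposition}

\begin{proof}
Set $\bar d=\sup_id_i$, $S_0=0$ and
\[
S_I=\sum_{i\leq I}ic_i^n,\qquad
Y(t)=\|\rho_1^{in}\|_{L^p(\Omega)}+\int_0^t\|\rho_1^n\|_s\,ds.
\]
Since $0\leq S_I(0)\leq\rho_1^n(0)\leq P_{1/n}\rho_1^{in}$, the norms of
$S_I(0)$ and $\rho_1^n(0)$ in $L^p(\Omega)$ are at most $Y(0)$.

\emph{Partial masses.} The weights $\varphi_i=i\mathbf 1_{i\leq I}$ satisfy
$\varphi_{i+j}\leq\varphi_i+\varphi_j$, so that
$\sum_{i\leq I}iQ_i^n(c^n)\leq0$ by \eqref{eq:weakQ}. Also
$F_i(c^n)\leq K_i\rho_1^n$ by \eqref{hyp:K}. With
$\kappa_I=\sum_{i\leq I}iK_i$, we deduce from \eqref{eq:approx} that
\[
\partial_tS_I-d_I\Delta S_I
\leq\Delta\Big(\sum_{i\leq I}(d_i-d_I)\,ic_i^n\Big)+\kappa_I\rho_1^n.
\]
The term $i=I$ of the sum vanishes, so the sum is at most $\bar d\,S_{I-1}$ in
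absolute value. Lemma~\ref{lem:heat} gives
\[
\|S_I\|_t\leq\K_{d_I}\bar d\,\|S_{I-1}\|_t+(T^{1/p}+\kappa_I)\,Y(t).
\]
By induction on $I$, there are constants $C_I$, independent of $n$ and of
$t\leq T$, such that
\begin{equation}\label{eq:partial}
\|S_I\|_t\leq C_IY(t).
\end{equation}

\emph{Whole mass.} By \eqref{eq:massn},
\[
\partial_t\rho_1^n-d_\infty\Delta\rho_1^n=\Delta g,\qquad
g=\sum_i(d_i-d_\infty)\,ic_i^n.
\]
Using \eqref{hyp:d}, choose $I$, independent of $n$, such that
$\K_{d_\infty}|d_i-d_\infty|\leq\frac12$ for all $i>I$. Then
$\K_{d_\infty}|g|\leq\K_{d_\infty}\bar d\,S_I+\frac12\rho_1^n$, and
Lemma~\ref{lem:heat} together with \eqref{eq:partial} gives
\[
\|\rho_1^n\|_t\leq\big(T^{1/p}+\K_{d_\infty}\bar d\,C_I\big)Y(t)
 +\tfrac12\|\rho_1^n\|_t.
\]
The last term is finite, because $\rho_1^n\in\W_p$, and can be absorbed. Thus
$Y'(t)=\|\rho_1^n\|_t\leq C'Y(t)$ with $C'$ independent of $n$, and Gronwall's
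lemma yields $\|\rho_1^n\|_T\leq C'e^{C'T}Y(0)$.
\end{proof}

\section{Creation of moments and conservation of mass under strong
fragmentation}\label{sec:moments}

At each point $(t,x)$, fragmentation outweighs coagulation for all sizes above
a threshold, and this threshold is a power of the local mass. The next lemma
makes this precise.

\begin{lemma}\label{lem:point}
For every $l>1$ there are $\delta,C>0$ and $q\in[2,\infty)$ such that, for all
$n\in\N^*$ and $z\in\R_+^n$,
\begin{equation}\label{eq:point}
\sum_ii^lR_i^n(z)+\delta\sum_ii^{l+\gamma-1}z_i\leq C\big(|z|_1+|z|_1^q\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\alpha+\beta$. For $j\leq i$ we have $a_{i,j}\leq2C_Qi^\lambda$
and $0\leq(i+j)^l-i^l-j^l\leq l(2i)^{l-1}j$. By \eqref{eq:weakQ} and symmetry,
with $A=l2^lC_Q$,
\[
0\leq\sum_ii^lQ_i^n(z)\leq A\sum_i\sum_{j\leq i}i^{l+\lambda-1}z_i\,jz_j
\leq A|z|_1\sum_ii^{l+\lambda-1}z_i.
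\]
Next let $\theta=\min(1,l-1)$ and $\delta=\theta C_F/2$. For $x\in[0,1]$ we have
$(1-x)^{l-1}\leq(1-x)^\theta\leq1-\theta x$. Hence, for $i\geq2$,
\eqref{hyp:model} gives
$\sum_{j<i}j^l\beta_{i,j}\leq i(i-1)^{l-1}\leq i^l-\theta i^{l-1}$, and so
\begin{equation}\label{eq:frag}
B_i\Big(i^l-\sum_{j<i}j^l\beta_{i,j}\Big)\geq2\delta\,i^{l+\gamma-1}.
\end{equation}
By \eqref{eq:weakF}, the left-hand side of \eqref{eq:point} is therefore at
most
\[
2\delta z_1+\sum_i\big(A|z|_1-\delta i^{\gamma-\lambda}\big)\,
i^{l+\lambda-1}z_i.
\]
Since $\gamma>\lambda$, only the sizes
$i<i_*:=(A|z|_1/\delta)^{1/(\gamma-\lambda)}$ can contribute positively to this
sum, and their total contribution is at most $A|z|_1^2\,i_*^{l+\lambda-1}$.
This proves \eqref{eq:point} with $q=2+\frac{l+\lambda-1}{\gamma-\lambda}$.
\end{proof}

Proposition~\ref{prop:mass} controls the right-hand side of \eqref{eq:point}
along the approximate solutions, so it only remains to integrate.

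\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $T>0$. For integers $m\geq0$, set $l_m=k+m(\gamma-1)>1$ and
$y_m(t)=\int_\Omega\rho_{l_m}^n(t)$, an absolutely continuous function on
$[0,T]$. Multiply \eqref{eq:approx} by $i^{l_m}$, sum over $i$ and integrate
over $\Omega$. The diffusion terms disappear by the Neumann condition, and
Lemma~\ref{lem:point} with $l=l_m$ gives
\begin{equation}\label{eq:ode}
y_m'+\delta_my_{m+1}\leq G_m,\qquad
G_m(t):=C_m\int_\Omega\big(\rho_1^n+(\rho_1^n)^{q_m}\big)(t),
\end{equation}
where $\delta_m,C_m,q_m$ do not depend on $n$. By Proposition~\ref{prop:mass},
$\int_0^TG_m$ is bounded uniformly in $n$. Integrating \eqref{eq:ode} for
$m=0$, we find
\begin{equation}\label{eq:first}
y_0(t)+\delta_0\int_0^ty_1\leq\int_\Omega\rho_k^{in}+\int_0^TG_0,
\qquad 0\leq t\leq T.
\end{equation}
For $m\geq1$, we multiply \eqref{eq:ode} by $t^m$, integrate by parts and drop
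the term $T^my_m(T)\geq0$, to get
\[
\delta_m\int_0^Tt^my_{m+1}\,dt\leq m\int_0^Tt^{m-1}y_m\,dt+T^m\int_0^TG_m.
\]
Starting from \eqref{eq:first}, induction on $m$ shows that
\begin{equation}\label{eq:momentsn}
\sup_n\int_0^Tt^{m-1}\int_\Omega\rho_{k+m(\gamma-1)}^n\,dx\,dt<\infty
\qquad\text{for all }m\in\N^*.
\end{equation}

Proposition~\ref{prop:mass} and \eqref{eq:first} are the two bounds required in
\eqref{eq:apriori}. Proposition~\ref{prop:limit} thus provides a global weak
solution which conserves mass at all times. Finally, Fatou's lemma turns
\eqref{eq:momentsn} into \eqref{eq:moments}, and Proposition~\ref{prop:mass}
into $\rho_1\in L^p(\Omega_T)$ for every $p<\infty$.
\end{proof}

\begin{remark}
The lower bound on $B_i$ was used only through \eqref{eq:frag}. Suppose, as in
\cite[Remark~4.4]{Bre}, that for each $l>1$ there is $\eta_l>0$ with
$i^l-\sum_{j<i}j^l\beta_{i,j}\geq\eta_li^l$ for all $i\geq2$. Then
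\eqref{eq:frag} holds with $\gamma+1$ in place of $\gamma$ and
$2\delta=\eta_lC_F$. The same proof therefore gives this variant too, in every
dimension: it suffices that $\gamma\geq0$ and $\alpha+\beta<\gamma+1$, and the
moments in \eqref{eq:moments} are then of order $k+m\gamma$.
\end{remark}

\end{document}
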